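# A SHORT PROOF OF UNIQUE ERGODICITY FOR SDES DRIVEN BY FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Hairer and Ohashi proved that a dissipative differential equation driven by nondegenerate multiplicative fractional noise with Hurst parameter $H>1/2$ has exactly one adapted stationary solution. We give a short proof of this theorem. Uniqueness comes from comparing forward and backward Birkhoff averages along a $d$-parameter family of deterministic translations of the noise. The argument needs no Malliavin calculus, no coupling, no linearization of the equation and no formula for the law of the noise given its past.

*AMS subject classifications.* 60H10, 60G22, 37A25.

*Key words and phrases.* Fractional Brownian motion, stationary solution, Hopf argument, controllability.

## 1. Introduction

A differential equation driven by a noise with memory does not define a Markov process on its state space. Two solutions that meet at some time, with different histories, still have different conditional futures. This is the main obstacle to proving that such an equation has only one stationary regime. The purpose of this article is to show that, for fractional noise, the obstacle can be avoided by never computing a conditional future.

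We consider the equation

$$
dX_t=f(X_t)\,dt+\sigma(X_t)\,dB(t),\qquad X_t\in\mathbf R^d, \tag{1.1}
$$

where $B$ is a two-sided $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(1/2,1)$, and $\sigma$ takes values in the $d\times d$ matrices. As usual, a *solution* is a pair $(X,B)$ such that $X$ is locally Hölder continuous of order greater than $1/2$ and (1.1) holds pathwise, with Riemann–Stieltjes integrals. The process $X$ may be indexed by $\mathbf R_+$ or by $\mathbf R$.

Following [11], a solution is *adapted* if, for each $t$, conditioning on $\{B(s)\}_{s\le t}$ makes $X_t$ independent of $\{B(s)\}_{s\ge t}$. It is *stationary* if the law of $(X_{t+\cdot},\,B(t+\cdot)-B(t))$ does not depend on $t$. Our assumptions are as follows.

**(H1)** *Regularity.* The maps $f$ and $\sigma$ are smooth, and $\sigma$, $Df$, $D\sigma$ are bounded.

**(H2)** *Nondegeneracy.* The matrix $\sigma(x)$ is invertible for every $x$.

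**(H3)** *Dissipativity.* There are $K,\kappa>0$ such that $\langle f(x),x\rangle\le K-\kappa|x|^2$ for every $x$.

These are implied by the assumptions of Hairer and Ohashi, who also require $\sigma^{-1}$ to be bounded and take $K=\kappa$. The following statement therefore contains their main result [11, Theorem 1.1].

**Theorem 1.1.** *Under* (H1)–(H3), *equation* (1.1) *has an adapted stationary solution $(X,B)$, and this solution is unique in law. Moreover, $X_0$ has moments of all orders. If $(X',B')$ is any adapted solution for which the process $X'$ alone is stationary, then $X'$ has the same law as $X$.*

Earlier proofs of uniqueness follow two routes. The first is coupling. It was introduced for additive fractional noise by Hairer [9], and extended to multiplicative noise by Fontbona and Panloup [7] and by Deya, Panloup and Tindel [6]. It requires repeated attempts to join two solutions, together with control of the memory left by the failed attempts.

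The second route is that of [11], developed further in [10, 12, 13]. One builds a Markov process that carries the past of the noise and proves a Doob–Khas'minskii theorem for it. One then verifies irreducibility, a quasi-Markov property and a strong Feller property, the last by Malliavin calculus. These routes also give convergence rates and regularity of conditional laws, respectively, which we do not address.

Our argument is as follows. Along a stationary solution, forward and backward time averages agree almost surely. Add to the noise a deterministic control acting during $[0,\varepsilon]$. For an adapted solution, this operation preserves null sets. It does not change the backward average, so it does not change the forward average either. With $d$-parameter families of controls we can steer the solution onto the trajectory of any other initial point. Since Lipschitz maps of $\mathbf R^d$ preserve Lebesgue null sets, almost every initial point has the same forward average as the stationary solution. This determines the law of that solution.

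Several ingredients have a history.

- Comparing forward and backward averages is Hopf's argument [14]. Birkhoff averages are combined with absolute continuity, for equations with memory, by Bakhtin and Mattingly [4].
- The fact that perturbations of the noise localized in time are harmless also underlies the quasi-Markov property in [11]. We need only an unconditional form of it, which follows from Plancherel's identity.
- The stability of controllability under perturbation, by a topological argument, is the *solid controllability* of Agrachev and Sarychev [2]. It was applied to absolute continuity of laws in [1] and to mixing under i.i.d. noise by Shirikyan [17].
- Existence follows the usual Krylov–Bogoliubov scheme. The estimate on short intervals is in the spirit of [12, 15], and a rough path counterpart of the bound (4.5) appears in [6].

The only results on pathwise equations that we quote are Young's inequality and well-posedness for smooth compactly supported coefficients. Both are stated in Section 4. No result of [11] is used.

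Section 2 sets up the notation and proves two lemmas on adapted measures. Section 3 gives an abstract criterion for uniqueness. In Section 4 we construct the flow of (1.1) and an invariant measure. In Section 5 we verify the criterion and deduce Theorem 1.1.

## 2. Preliminaries

Fix $\gamma\in(1/2,H)$. We write $\|g\|_{\alpha,I}$ for the $\alpha$-Hölder seminorm of $g$ on an interval $I$, and $\|g\|_I$ when $\alpha=\gamma$. The image of a measure $\mu$ under a map $T$ is denoted by $T^*\mu$.

Let $\Omega$ be the completion of the smooth paths $\omega:\mathbf R\to\mathbf R^d$ with $\omega(0)=0$ under the seminorms $\|\omega\|_{[-n,n]}$, $n\geq1$. This is a Polish vector space whose Borel $\sigma$-field is generated by the evaluations. It contains every path that vanishes at $0$ and is locally Hölder of order greater than $\gamma$. The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ form a continuous flow on it.

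By Kolmogorov's criterion, the law $\mathbf P$ of fBm is a measure on $\Omega$ under which $\|\omega\|_{[0,1]}$ has all moments. It is invariant under the shifts. We let $\mathcal F_0$ be the (uncompleted) $\sigma$-field generated by $\{\omega(s)\}_{s\le0}$.

**Definition 2.1.** A *flow* is a continuous map $(t,x,\omega)\mapsto\varphi_t(x,\omega)$ from $\mathbf R\times\mathbf R^d\times\Omega$ to $\mathbf R^d$ such that:

(i) $\varphi_0(x,\omega)=x$ and $\varphi_{t+s}(x,\omega)=\varphi_s(\varphi_t(x,\omega),\theta_t\omega)$ for all $s,t\in\mathbf R$;

(ii) $\varphi_t(x,\cdot)$ is measurable with respect to the values of $\omega$ between times $0$ and $t$.

The maps $\Theta_t(x,\omega)=(\varphi_t(x,\omega),\theta_t\omega)$ then form a group of homeomorphisms of $\mathbf R^d\times\Omega$.

**Definition 2.2.** A probability measure $\mu$ on $\mathbf R^d\times\Omega$ is *adapted* if $\mu(dx,d\omega)=\mu_\omega(dx)\,\mathbf P(d\omega)$ for an $\mathcal F_0$-measurable probability kernel $\omega\mapsto\mu_\omega$. It is *invariant* if $\Theta_t^*\mu=\mu$ for every $t$.

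Adapted measures are the Markov measures of the theory of random dynamical systems [3, 5]. The next lemma is the standard Krylov–Bogoliubov argument for them; compare [10].

**Lemma 2.3.** *Let $\mu$ be adapted, and suppose that the $\mathbf R^d$-marginals of $\Theta_t^*\mu$, $t\ge0$, are tight. Then the averages $\bar\mu_T=T^{-1}\int_0^T\Theta_t^*\mu\,dt$ converge weakly, along some sequence $T\to\infty$, to an adapted invariant measure.*

*Proof.* All the averages have $\Omega$-marginal $\mathbf P$, so they are tight. Let $\nu$ be a limit point as $T\to\infty$. It is invariant, because $\Theta_s$ is continuous and $\|\Theta_s^*\bar\mu_T-\bar\mu_T\|_{\rm TV}\le2|s|/T$.

For $t\ge0$, the measure $\Theta_t^*\mu$ has kernel $\varphi_t(\cdot,\theta_{-t}\omega)^*\mu_{\theta_{-t}\omega}$. This kernel is $\mathcal F_0$-measurable, so $\Theta_t^*\mu$ is adapted.

A measure $\rho$ with $\Omega$-marginal $\mathbf P$ is adapted exactly when the conditional laws of $x$ given $\omega$ and given $\mathcal F_0$ agree. Equivalently,

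$$
\int g(x)G(\omega)\,d\rho=0 \tag{2.1}
$$

for all bounded continuous $g$ and all $G\in L^1(\mathbf P)$ with $\mathbf E(G\,|\,\mathcal F_0)=0$. This condition is linear in $\rho$, so it holds for $\bar\mu_T$. Replacing $G$ by a bounded continuous $G'$ changes the integral by at most $\|g\|_\infty\|G-G'\|_{L^1(\mathbf P)}$, uniformly in $\rho$. Such functions $G'$ are dense in $L^1(\mathbf P)$, so (2.1) passes to the limit $\nu$. $\square$

By a *control* we mean a continuous path $h:\mathbf R\to\mathbf R^d$ which, for some $\varepsilon>0$, vanishes on $(-\infty,0]$, is smooth on $[0,\varepsilon]$ and is constant on $[\varepsilon,\infty)$. Controls are Lipschitz, so they belong to $\Omega$. The next lemma is the only place where the correlations of the noise have to be dealt with.

**Lemma 2.4.** *Let $\mu$ be adapted, let $h$ be a control and let $A$ be a Borel set with $\mu(A)=0$. Then $(x,\omega+h)\notin A$ for $\mu$-almost every $(x,\omega)$.*

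*Proof.* We first show that the laws of $B+h$ and $B$ are equivalent. The components of $B$ are independent, so we may take $d=1$.

Set $e_t=\mathbf 1_{[0,t]}$ for $t\ge0$ and $e_t=-\mathbf 1_{[t,0]}$ for $t<0$, and let $u=h'$. These functions have compact support and bounded variation, so their Fourier transforms are $O(1\wedge|\xi|^{-1})$. Since $0<H<1$, for any $c>0$ the formulas

$$
\hat q_t(\xi)=c\,|\xi|^{1/2-H}\,\hat e_t(\xi),\qquad \hat g(\xi)=c^{-1}|\xi|^{H-1/2}\,\hat u(\xi)
$$

define real functions $q_t,g\in L^2(\mathbf R)$. By scaling, $c$ can be chosen so that $\|q_t-q_s\|_{L^2}^2=|t-s|^{2H}$. We can therefore realize fBm as $B(t)=\int q_t\,dW$, where $W$ is a two-sided Wiener process. Plancherel's identity gives

$$
\langle q_t,g\rangle=\langle e_t,u\rangle=h(t).
$$

By the Cameron–Martin formula, under the equivalent measure with density $\exp(\int g\,dW-\frac12\|g\|_{L^2}^2)$, the process $B$ is Gaussian with the same covariance and with mean $h$. This proves the equivalence.

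Now let $p(\omega)=\mu_\omega\{x:(x,\omega)\in A\}$. We have $p(\omega)=0$ almost surely, and hence $p(\omega+h)=0$ almost surely. Since $h$ vanishes on $(-\infty,0]$ and $\mu$ is adapted, $\mu_{\omega+h}=\mu_\omega$. Therefore

$$
\mu\{(x,\omega):(x,\omega+h)\in A\}=\int p(\omega+h)\,\mathbf P(d\omega)=0.\qquad\square
$$

## 3. An abstract uniqueness result

We say that $(x,\omega)$ and $(x',\omega')$ *merge* if there is $T\ge0$ such that $\varphi_T(x,\omega)=\varphi_T(x',\omega')$ and $\omega-\omega'$ is constant on $[T,\infty)$. By Definition 2.1, the two trajectories then coincide after time $T$. Our criterion is a purely deterministic property of the flow.

**Definition 3.1.** A flow is *steerable* if there are countably many Borel maps $z\mapsto h_{i,z}$ from $\mathbf R^d$ to the set of controls with the following property. For every $(x,\omega)$, there are locally Lipschitz maps $F_i:\mathbf R^d\to\mathbf R^d$ such that:

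(i) $(x,\omega+h_{i,z})$ merges with $(F_i(z),\omega)$ for all $i$ and $z$;

(ii) $\bigcup_iF_i(\mathbf R^d)=\mathbf R^d$.

The controls may not depend on $(x,\omega)$. The maps $F_i$ may depend on it in any way.

**Theorem 3.2.** *A steerable flow has at most one adapted invariant measure.*

*Proof.* Let $\psi(x,\omega)$ be a bounded continuous function of $x$ and of finitely many values $\omega(t_1),\dots,\omega(t_m)$. The integrals of such functions determine a probability measure on $\mathbf R^d\times\Omega$. Define, at every point of this space, the bounded Borel functions

$$
L^\pm=\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\psi\circ\Theta_{\pm j}.
$$

They have two properties:

(a) $L^-(x,\omega+h)=L^-(x,\omega)$ for every control $h$;

(b) $L^+$ takes the same value at any two points that merge.

Indeed, in each case the terms of the two sums agree for all large $j$.

Let $\mu$ be an adapted invariant measure. The maps $\Theta_1$ and $\Theta_{-1}$ have the same invariant sets. By Birkhoff's theorem, both $L^+$ and $L^-$ are versions of the conditional expectation of $\psi$ given these sets. Thus

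$$
L^+=L^-\quad\mu\text{-a.e.},\qquad\int L^-\,d\mu=\int\psi\,d\mu. \tag{3.1}
$$

Apply Lemma 2.4 to the set $\{L^+\ne L^-\}$ and use (a). For every $i$ and $z$, we get

$$
L^+(x,\omega+h_{i,z})=L^-(x,\omega+h_{i,z})=L^-(x,\omega) \tag{3.2}
$$

for $\mu$-almost every $(x,\omega)$. All three terms are Borel in $(x,\omega,z)$. By Fubini's theorem, for $\mu$-almost every $(x,\omega)$ there are Lebesgue null sets $N_i\subset\mathbf R^d$ such that (3.2) holds for all $i$ and all $z\notin N_i$.

Fix such a point $(x,\omega)$, and let $F_i$ be the maps of Definition 3.1. By (i) and (b),

$$
L^+(F_i(z),\omega)=L^-(x,\omega)\qquad\text{for }z\notin N_i.
$$

By (ii), it follows that $L^+(y,\omega)=L^-(x,\omega)$ for every $y$ outside $\bigcup_iF_i(N_i)$. This union is Lebesgue null, because each $F_i$ is locally Lipschitz. Consequently,

$$
L^-(x,\omega)=\int_{[0,1]^d}L^+(y,\omega)\,dy\qquad\text{for }\mu\text{-a.e. }(x,\omega).
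$$

Integrating and using (3.1), we obtain

$$
\int\psi\,d\mu=\int_\Omega\int_{[0,1]^d}L^+(y,\omega)\,dy\,\mathbf P(d\omega).
$$

The right-hand side does not depend on $\mu$. $\square$

## 4. Construction of the flow

We use two classical facts about pathwise integration.

**(Y1)** *Young's inequality* [18]. Let $g$ be $\alpha$-Hölder and $w$ be $\gamma$-Hölder on $I=[u,v]$, with $\alpha+\gamma>1$. Then the Riemann–Stieltjes integral of $g$ against $w$ exists, and

$$
\Big|\int_u^v(g_r-g_u)\,dw_r\Big|\le C_{\alpha,\gamma}\|g\|_{\alpha,I}\|w\|_I\,(v-u)^{\alpha+\gamma}.
$$

**(Y2)** *Well-posedness* ([16]; see also [8, Chapter 10], with $p=1/\gamma<2$). Let $V$ be a smooth compactly supported map from $\mathbf R^d$ to the $d\times m$ matrices. Let $x\in\mathbf R^d$, and let $w:[0,1]\to\mathbf R^m$ be $\gamma$-Hölder with $w_0=0$. Then $y_t=x+\int_0^tV(y_s)\,dw_s$ has a unique $\gamma$-Hölder solution on $[0,1]$. The map $(x,w)\mapsto y_1$ is Lipschitz on bounded sets for the norm $|x|+\|w\|_{[0,1]}$.

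By (Y1), every solution of (1.1) is locally $\gamma$-Hölder, so it suffices to work with this exponent.

### 4.1. The solution map

A single estimate, which compares the solution with an Euler step for the drift, gives both nonexplosion and tightness.

**Lemma 4.1.** *Assume* (H1). *There are $C>0$ and $\eta_0\in(0,1]$ with the following property. Let $y$ be a $\gamma$-Hölder solution of $dy=f(y)\,dt+\sigma(y)\,dw$ on $I=[s,s+\tau]$, and suppose that $\tau+\tau^\gamma\|w\|_I\le\eta\le\eta_0$. Then*

$$
|y_v-y_s-(v-s)f(y_s)|\le C(1+\eta\tau|y_s|)\qquad\text{for all }v\in I. \tag{4.1}
$$

*The constants depend only on $\gamma$, $d$ and upper bounds for $|f(0)|$, $\|Df\|_\infty$, $\|\sigma\|_\infty$, $\|D\sigma\|_\infty$.*

*Proof.* Let $M=\tau^\gamma\|y\|_I$. For $u<v$ in $I$, the difference $y_v-y_u-(v-u)f(y_s)$ equals

$$
\int_u^v(f(y_r)-f(y_s))\,dr+\sigma(y_u)(w_v-w_u)+\int_u^v(\sigma(y_r)-\sigma(y_u))\,dw_r.
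$$

By (H1) and (Y1), these three terms are bounded by constant multiples of $M(v-u)$, $\|w\|_I(v-u)^\gamma$ and $M\|w\|_I(v-u)^\gamma$, respectively. Hence

$$
|y_v-y_u-(v-u)f(y_s)|\le C_1\eta\,(1+M)\Big(\frac{v-u}{\tau}\Big)^\gamma. \tag{4.2}
$$

In particular, $M\le\tau|f(y_s)|+C_1\eta(1+M)$. Choose $\eta_0$ so that $C_1\eta_0\le1/2$. Then

$$
1+M\le2+2\tau|f(y_s)|\le C(1+\tau|y_s|).
$$

Inserting this into (4.2), with $u=s$, gives (4.1). $\square$

To rescale and reverse time, we put a parameter $\lambda\in\mathbf R$ in front of the drift. For a $\gamma$-Hölder path $w$ with $w_0=0$, consider

$$
dy_s=\lambda f(y_s)\,ds+\sigma(y_s)\,dw_s,\qquad y_0=x,\quad s\in[0,1]. \tag{4.3}
$$

**Proposition 4.2.** *Assume* (H1). *Equation* (4.3) *has a unique $\gamma$-Hölder solution, and $S(\lambda,x,w):=y_1$ is Lipschitz on bounded sets for the norm $|\lambda|+|x|+\|w\|_{[0,1]}$. The formula*

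$$
\varphi_t(x,\omega)=S\big(t,x,\omega(t\,\cdot)\big),\qquad t\in\mathbf R, \tag{4.4}
$$

*defines a flow. The path $t\mapsto\varphi_t(x,\omega)$ is the unique solution of* (1.1) *driven by $\omega$ that equals $x$ at time $0$.*

*Proof.* Let $(\lambda,x,w)$ range over a bounded set. Apply Lemma 4.1, with drift $\lambda f$, on a fixed finite number of consecutive short intervals. This gives a constant $R$ that bounds every solution of (4.3) on any interval $[0,T]\subset[0,1]$.

Multiply $f$ and $\sigma$ by a smooth compactly supported function equal to $1$ on the ball of radius $R+1$. By (Y2), applied to the driving path $s\mapsto(\lambda s,w_s)$, the truncated equation has a unique solution. It solves (4.3) until it reaches the boundary of that ball, so it never reaches it. Conversely, every solution of (4.3) solves the truncated equation. The first assertion now follows from (Y2).

The change of time $s\mapsto ts$, for $t$ of either sign, turns (1.1) between times $0$ and $t$ into (4.3) with $\lambda=t$ and $w=\omega(t\,\cdot)$. This proves the last assertion, and uniqueness gives Definition 2.1(i). Next, $\varphi_t(x,\omega)$ is a continuous function of the restriction of $\omega$ to the times between $0$ and $t$, which gives (ii). Finally, $\varphi$ is continuous in $t$, and it is continuous in $(x,\omega)$ locally uniformly in $t$. It is therefore jointly continuous. $\square$

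### 4.2. Existence of an invariant measure

**Proposition 4.3.** *Under* (H1) *and* (H3), *the flow* (4.4) *has an adapted invariant measure whose $\mathbf R^d$-marginal has moments of all orders.*

*Proof.* Let $\eta\le\eta_0$ be a small constant, to be fixed below. Given $\omega$ and $t\in(0,1]$, set

$$
N=1+\|\omega\|_{[0,1]},\qquad n=\lceil(N/\eta)^{1/\gamma}\rceil,\qquad\tau=t/n.
$$

Then $\tau+\tau^\gamma\|\omega\|_{[0,1]}\le\tau^\gamma N\le\eta$. If $\eta$ is small enough, (H3) and the linear growth of $f$ give, for all $y\in\mathbf R^d$,

$$
|y+\tau f(y)|^2\le(1-2\kappa\tau+C\tau^2)|y|^2+C\le(1-\kappa\tau/2)^2|y|^2+C.
$$

Write $y_s=\varphi_s(x,\omega)$. Combining this bound with (4.1), we get, for $0\le s\le t-\tau$,

$$
|y_{s+\tau}|\le(1-\kappa\tau/2+C\eta\tau)|y_s|+C,
$$

where $C$ does not depend on $\eta$. Fix $\eta$ so small that also $C\eta\le\kappa/4$. Iterating $n$ times yields

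$$
|\varphi_t(x,\omega)|\le e^{-\kappa t/4}|x|+C\big(1+\|\omega\|_{[0,1]}\big)^{1/\gamma},\qquad t\in[0,1]. \tag{4.5}
$$

For $p\ge1$, let $m_p(t)$ be the $L^p(\mathbf P)$ norm of $\varphi_t(0,\cdot)$. By (4.5) and the shift invariance of $\mathbf P$,

$$
m_p(j+t)\le e^{-\kappa t/4}m_p(j)+C_p,\qquad j=0,1,\dots,\quad t\in[0,1].
$$

Hence $m_p$ is bounded on $\mathbf R_+$, and Lemma 2.3 applies to $\delta_0\otimes\mathbf P$. The moment bounds pass to the limit measure by lower semicontinuity. $\square$

## 5. Uniqueness of the invariant measure

It remains to verify Definition 3.1. We use controls that would move the state along a straight line if there were no drift and no noise. When such a control is run quickly, the drift and the noise are small perturbations.

**Proposition 5.1.** *Under* (H1) *and* (H2), *the flow* (4.4) *is steerable.*

*Proof.* For $a,z\in\mathbf R^d$, set

$$
k_{a,z}(s)=\int_0^s\sigma\big(a+r(z-a)\big)^{-1}(z-a)\,dr,\qquad s\in[0,1],
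$$

and extend $k_{a,z}$ continuously by constants outside $[0,1]$. Since $\sigma^{-1}$ is smooth, the map $(a,z)\mapsto k_{a,z}\in\mathcal C^1([0,1])$ is Lipschitz on bounded sets. The segment $y_s=a+s(z-a)$ solves $dy=\sigma(y)\,dk_{a,z}$, so

$$
S(0,a,k_{a,z})=z. \tag{5.1}
$$

Let the index $i=(a,\varepsilon)$ range over $\mathbf Q^d\times\{1,\frac12,\frac13,\dots\}$, and define the controls

$$
h_{i,z}(t)=k_{a,z}(t/\varepsilon).
$$

They depend continuously on $z$. Given $(x,\omega)$, run the equation up to time $\varepsilon$ with the control, and then back to time $0$ without it:

$$
F_i(z)=\varphi_{-\varepsilon}\big(\varphi_\varepsilon(x,\omega+h_{i,z}),\,\theta_\varepsilon\omega\big).
$$

Then $\varphi_\varepsilon(F_i(z),\omega)=\varphi_\varepsilon(x,\omega+h_{i,z})$, and $h_{i,z}$ is constant after time $\varepsilon$. This proves property (i) of Definition 3.1.

Put $w_\varepsilon(s)=\omega(\varepsilon s)$ and $\bar w_\varepsilon(s)=\omega(\varepsilon-\varepsilon s)-\omega(\varepsilon)$. On $[0,1]$, both paths have seminorm at most $\varepsilon^\gamma\|\omega\|_{[0,1]}$. By (4.4) and (5.1),

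$$
\begin{aligned}
F_i(z)&=S\big(-\varepsilon,\;S(\varepsilon,x,k_{a,z}+w_\varepsilon),\;\bar w_\varepsilon\big),\\
z&=S\big(0,\;S(0,a,k_{a,z}),\;0\big).
\end{aligned}
$$

Since $S$ is Lipschitz on bounded sets, the first line shows that $F_i$ is locally Lipschitz.

To prove property (ii), fix $y\in\mathbf R^d$. Comparing the two lines gives a constant $C$, depending on $x$, $y$ and $\omega$ but not on $i$ or $z$, such that

$$
|F_i(z)-z|\le C\big(\varepsilon^\gamma+|x-a|\big)\qquad\text{whenever }|z-y|\le1\text{ and }|x-a|\le1.
$$

Choose $i=(a,\varepsilon)$ with $|x-a|\le 1$ so that the right-hand side is at most $1$. The continuous map $z\mapsto y+z-F_i(z)$ then sends the closed unit ball centered at $y$ into itself. By Brouwer's theorem it has a fixed point $z$, and this point satisfies $F_i(z)=y$. $\square$

### 5.1. Proof of Theorem 1.1

By Propositions 4.3 and 5.1 and Theorem 3.2, the flow has exactly one adapted invariant measure $\mu_*$, and its $\mathbf R^d$-marginal has all moments. We translate this into the language of solutions.

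*Existence.* Let $(X_0,B)$ have law $\mu_*$, and set $X_t=\varphi_t(X_0,B)$. This is a solution of (1.1). It is stationary, since $(X_t,\theta_tB)$ has law $\mu_*$ for every $t$. The paths $\theta_tB$ and $B$ generate the same $\sigma$-field. As $\mu_*$ is adapted, the conditional law of $X_t$ given $B$ is therefore a function of $\{B(s)-B(t)\}_{s\le t}$. In particular it is a function of $\{B(s)\}_{s\le t}$, so the solution is adapted.

*Uniqueness.* Let $(X',B')$ be any adapted solution, and let $\mu$ be the law of $(X'_0,B')$. By Proposition 4.2, $X'_t=\varphi_t(X'_0,B')$, so $\mu$ determines the law of the solution. Adaptedness at time $0$ says exactly that $\mu$ is adapted. If the solution is stationary, then $\mu$ is invariant, and hence $\mu=\mu_*$.

*The last assertion.* Suppose only that $X'$ is stationary. We argue as in [10]. The measures $\Theta_t^*\mu$, $t\ge0$, all have the same $\mathbf R^d$-marginal. By Lemma 2.3, their averages $\bar\mu_T$ converge along a sequence to an adapted invariant measure, which must be $\mu_*$. For $t_1,\dots,t_m\ge0$, the law of the continuous map $(\varphi_{t_1},\dots,\varphi_{t_m})$ under each $\bar\mu_T$ is that of $(X'_{t_1},\dots,X'_{t_m})$. The same then holds under $\mu_*$. Thus the stationary processes $X'$ and $X$ have the same law. $\square$

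## References

[1] Agrachev, A., Kuksin, S., Sarychev, A. and Shirikyan, A. (2007). On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier–Stokes equations. *Ann. Inst. H. Poincaré Probab. Statist.* **43** 399–415.

[2] Agrachev, A. and Sarychev, A. (2005). Navier–Stokes equations: Controllability by means of low modes forcing. *J. Math. Fluid Mech.* **7** 108–152.

[3] Arnold, L. (1998). *Random Dynamical Systems.* Springer, Berlin.

[4] Bakhtin, Y. and Mattingly, J. C. (2005). Stationary solutions of stochastic differential equations with memory and stochastic partial differential equations. *Commun. Contemp. Math.* **7** 553–582. arXiv:math/0509166.

[5] Crauel, H. (1991). Markov measures for random dynamical systems. *Stochastics Stochastics Rep.* **37** 153–173.

[6] Deya, A., Panloup, F. and Tindel, S. (2019). Rate of convergence to equilibrium of fractional driven stochastic differential equations with rough multiplicative noise. *Ann. Probab.* **47** 464–518. arXiv:1605.00880.

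[7] Fontbona, J. and Panloup, F. (2017). Rate of convergence to equilibrium of fractional driven stochastic differential equations with some multiplicative noise. *Ann. Inst. H. Poincaré Probab. Statist.* **53** 503–538. arXiv:1405.2573.

[8] Friz, P. K. and Victoir, N. B. (2010). *Multidimensional Stochastic Processes as Rough Paths.* Cambridge Univ. Press.

[9] Hairer, M. (2005). Ergodicity of stochastic differential equations driven by fractional Brownian motion. *Ann. Probab.* **33** 703–758. arXiv:math/0304134.

[10] Hairer, M. (2009). Ergodic properties of a class of non-Markovian processes. In *Trends in Stochastic Analysis.* Cambridge Univ. Press. arXiv:0708.3338.

[11] Hairer, M. and Ohashi, A. (2007). Ergodic theory for SDEs with extrinsic memory. *Ann. Probab.* **35** 1950–1977. arXiv:math/0603658.

[12] Hairer, M. and Pillai, N. S. (2011). Ergodicity of hypoelliptic SDEs driven by fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 601–628. arXiv:0909.4505.

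[13] Hairer, M. and Pillai, N. S. (2013). Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. *Ann. Probab.* **41** 2544–2598. arXiv:1104.5218.

[14] Hopf, E. (1939). Statistik der geodätischen Linien in Mannigfaltigkeiten negativer Krümmung. *Ber. Verh. Sächs. Akad. Wiss. Leipzig* **91** 261–304.

[15] Hu, Y. and Nualart, D. (2007). Differential equations driven by Hölder continuous functions of order greater than 1/2. In *Stochastic Analysis and Applications. Abel Symp.* **2** 399–413. Springer, Berlin.

[16] Lyons, T. (1994). Differential equations driven by rough signals (I): An extension of an inequality of L. C. Young. *Math. Res. Lett.* **1** 451–464.

[17] Shirikyan, A. (2017). Controllability implies mixing I. Convergence in the total variation metric. *Russian Math. Surveys* **72** 939–953. arXiv:1803.01892.

[18] Young, L. C. (1936). An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* **67** 251–282.
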